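\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\adj}{\curvearrowright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The complexity of coloring Burling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burling graphs form a hereditary class of triangle-free graphs of unbounded chromatic number. Both their recognition and the maximum stable set problem on them are known to be solvable in polynomial time.

We prove that for every $k\geq 3$, deciding whether a Burling graph is $k$-colorable is NP-complete. Under the Exponential Time Hypothesis, there is no algorithm with running time $2^{o(n)}$ when $k\geq 4$, and none with running time $2^{o(\sqrt n)}$ when $k=3$. For $k=3$, we give an algorithm with running time $2^{O(\sqrt{n\log n})}$. As a consequence, $k$-coloring is NP-complete in every hereditary class of string graphs that is not $\chi$-bounded.
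\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A \emph{$k$-coloring} gives each vertex a color from $\{1,\dots,k\}$ so that adjacent vertices get different colors, and \textsc{$k$-Coloring} is the problem of deciding whether a graph has one. A class of graphs is \emph{hereditary} when it contains the induced subgraphs of its members. Such a class is \emph{$\chi$-bounded} when the chromatic number of its members is at most some function of their clique number. A \emph{string graph} is an intersection graph of curves in the plane.

\subsection*{Burling graphs and algorithms}

Burling~\cite{Burling} constructed a sequence of triangle-free graphs whose chromatic number tends to infinity. Their induced subgraphs are the \emph{Burling graphs}. They are intersection graphs of axis-parallel boxes in $\mathbb R^3$, and also of line segments in the plane~\cite{PKK}. Pournajafi and Trotignon~\cite{PT1} characterized them as the graphs \emph{derived} from a rooted tree, in which each vertex is joined to a branch of the tree. They also gave an equivalent description by two relations and four axioms.

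These descriptions led to efficient algorithms. Rz\k{a}\.zewski and Walczak~\cite{RW} showed that Burling graphs can be recognized in polynomial time, and that a maximum stable set can be found in them in polynomial time. This answered a question of Thomass\'e, Trotignon and Vu\v{s}kovi\'c~\cite{TTV}: a hereditary class may admit such an algorithm without being $\chi$-bounded.

Abrishami, Bria\'nski, Davies, Du, Masa\v{r}\'ikov\'a, Rz\k{a}\.zewski and Walczak~\cite{ABD} then proved that a string graph of large chromatic number contains a large clique or a large graph of Burling's sequence. They deduced that for every $k$ there is an $\ell$ such that $k$-colorable string graphs can be distinguished in polynomial time from those that are not $\ell$-colorable.

The maximum clique problem is trivial in triangle-free graphs. So among the three classical problems, only exact coloring is left. To our knowledge, its complexity in Burling graphs has remained open, even for three colors.

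\subsection*{Hardness of coloring}

We prove that \textsc{$k$-Coloring} is NP-complete in Burling graphs for every $k\geq3$. Hardness was known in larger classes, such as segment graphs~\cite{EET} and triangle-free graphs~\cite{MP}. Bonnet and Rz\k{a}\.zewski~\cite{BR} proved that, under the Exponential Time Hypothesis (ETH), \textsc{$k$-Coloring} has no $2^{o(n)}$ algorithm in segment graphs when $k\geq4$. They also solved \textsc{$3$-Coloring} in string graphs in time $2^{O(n^{2/3}\log^{O(1)}n)}$.

We show that their lower bound already holds in Burling graphs, and hence in triangle-free segment graphs. For three colors, we determine the exponent of the running time in Burling graphs up to a factor $O(\sqrt{\log n})$.

By the theorem of~\cite{ABD}, hardness in this one class passes to many others. Unless $\mathrm P=\mathrm{NP}$, a hereditary class of string graphs in which \textsc{$3$-Coloring} is polynomial must be $\chi$-bounded. So, among string graphs, the question of~\cite{TTV} has opposite answers for stable sets and for colorings.

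\subsection*{Stack trees}

The usual reductions replace the edges of an arbitrary graph by gadgets. This is not available here, since not even a subdivision of $K_5$ is a Burling graph~\cite{PT3}. Instead, we work directly with the branches of~\cite{PT1}.

We read a branch as a stack. A new vertex removes a final segment of the stack, becomes adjacent to that segment, and takes its place. Several vertices may do this to the same stack independently, which gives a tree of stacks. This view is close to the on-line coloring games of Krawczyk, Pawlik and Walczak~\cite{KPW} and of Krawczyk and Walczak~\cite{KW}. The axioms of~\cite{PT1} show at once that every graph built in this way is a Burling graph.

The main step is to turn Burling's graphs, which force \emph{many} colors on a stack, into gadgets that force \emph{few} colors on a stack. With these gadgets we store a truth assignment on one long stack. Each clause is then checked by a path that consumes this stack.

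\subsection*{Sum up}

Stack trees are defined in Section~\ref{sec:stack}, and the gadgets are built in Section~\ref{sec:gadgets}. The table shows our results for Burling graphs on $n$ vertices. Their consequences for other classes are in Section~\ref{sec:classes}.

\begin{center}
\begin{tabular}{l|c|c|c}
 & $k=3$ & $k\geq4$ & Theorem\\ \hline
Complexity & NP-complete & NP-complete & \ref{thm:hard}\\
Excluded under ETH & $2^{o(\sqrt n)}$ & $2^{o(n)}$ & \ref{thm:hard}\\
Algorithm & $2^{O(\sqrt{n\log n})}$ & $2^{O(n)}$ (brute force) & \ref{thm:algo}
\end{tabular}
\end{center}

The lower bound for $k\geq4$ is tight. For $k=3$, we do not know whether the factor $\sqrt{\log n}$ can be removed.

\section{Notation}

We write $N[x]$ for the set formed by a vertex $x$ and its neighbors. Logarithms are in base~$2$. The words \emph{parent}, \emph{child} and \emph{ancestor} always refer to a rooted tree, while \emph{adjacent} and \emph{neighbor} refer to the graph being colored.

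\subsection*{Burling sets}

\begin{definition}[\cite{PT1}]
Let $S$ be a non-empty finite set, let $\prec$ be a strict partial order on $S$, and let $\adj$ be a relation on $S$ with no directed cycle of any length. The triple $(S,\prec,\adj)$ is a \emph{Burling set} if the following hold for all $x,y,z\in S$.
\begin{enumerate}[label=(A\arabic*),noitemsep]
\item If $x\prec y$, $x\prec z$ and $y\neq z$, then $y\prec z$ or $z\prec y$.
\item If $x\adj y$, $x\adj z$ and $y\neq z$, then $y\prec z$ or $z\prec y$.
\item If $x\adj y$ and $x\prec z$, then $y\prec z$.
\item If $x\adj y$ and $y\prec z$, then $x\adj z$ or $x\prec z$.
\end{enumerate}
Its \emph{graph} has vertex set $S$ and an edge $xy$ whenever $x\adj y$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.7]{PT1}}]\label{thm:PT}
A non-empty graph is a Burling graph if and only if it is the graph of a Burling set.
\end{theorem}

\subsection*{Formulas}

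A \emph{formula} is a conjunction of $m\geq1$ clauses over variables $x_1,\dots,x_\nu$, where each clause is a disjunction of three literals on three distinct variables. Deciding whether a formula is satisfiable is NP-complete. By the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ}, ETH implies that this cannot be done in time $2^{o(\nu+m)}$.

\section{Stack trees}\label{sec:stack}

In this section, we describe our way of building Burling graphs.

\begin{definition}
A \emph{stack tree} is a finite rooted tree $T$ together with a sequence $\sigma(u)$ for each vertex $u$ of $T$, called the \emph{stack} of $u$, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the stack of the root is a possibly empty sequence of distinct objects that are not vertices of $T$, called the \emph{base};
\item if $u$ has parent $p$, then $\sigma(u)$ is obtained from $\sigma(p)$ by deleting a possibly empty final segment and then appending $u$.
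\end{enumerate}
In (ii), we say that $u$ \emph{pops} the deleted terms. The vertices of $T$ other than the root are its \emph{nodes}. The graph $G(T)$ has as vertices the nodes and the terms of the base, and its edges join each node to the terms that it pops. We call $T$ \emph{closed} if its base is empty.
\end{definition}

\begin{lemma}\label{lem:burling}
If $T$ is a closed stack tree with at least one node, then $G(T)$ is a Burling graph.
\end{lemma}

\begin{proof}
For nodes $x$ and $y$, write $x\prec y$ if $y$ is a term of $\sigma(x)$ other than $x$, and write $x\adj y$ if $x$ pops $y$. In both cases $y$ is a proper ancestor of $x$, so neither relation has a directed cycle.

By induction on the depth of $x$, if $y$ is a term of $\sigma(x)$, then $\sigma(y)$ is the initial segment of $\sigma(x)$ that ends with $y$. Hence $\prec$ is transitive. Moreover, if $y$ is a term of some stack, then $y\prec z$ holds exactly when $z$ comes before $y$ in that stack.

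Let $x$ be a node with parent $p$, and write $\sigma(p)=\alpha\beta$ and $\sigma(x)=\alpha x$. Then $x\prec z$ means that $z$ is in $\alpha$, and $x\adj y$ means that $y$ is in $\beta$. Any two terms of $\sigma(p)$ are comparable, which gives (A1) and (A2). Every term of $\alpha$ comes before every term of $\beta$, which gives (A3). A term that comes before a term of $\beta$ lies in $\alpha$ or in $\beta$, which gives (A4). So Theorem~\ref{thm:PT} applies.
\end{proof}

Let $T$ and $T'$ be stack trees, where the base of $T'$ has length $h$. Let $u$ be a vertex of $T$ whose stack has at least $h$ terms. To \emph{attach $T'$ at $u$}, we take a new copy of $T'$, identify its root with $u$, and identify its base with the last $h$ terms of $\sigma(u)$. Each new node pops the same terms as it does in $T'$, so the earlier terms of $\sigma(u)$ become a prefix of all the new stacks.

The result is a stack tree. Its graph is the union of $G(T)$ and $G(T')$, glued along the base of $T'$.

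The next lemma is Burling's argument~\cite{Burling,PKK}, written for stack trees.

\begin{lemma}\label{lem:X}
For every $j\geq1$, there is a closed stack tree $X_j$ such that $G(X_j)$ is $j$-colorable, and every coloring of $G(X_j)$ uses at least $j$ colors on the stack of some node.
\end{lemma}

\begin{proof}
Let $X_1$ have a single node. To build $X_{j+1}$, take $X_j$ and attach a copy $X^u$ of $X_j$ at each of its nodes $u$. Then give each node $w$ of $X^u$ a new child $v_{u,w}$, which pops the terms of $\sigma(w)$ that belong to $X^u$. Thus $\sigma(v_{u,w})=\sigma(u)\,v_{u,w}$.

There is no edge between different copies of $X_j$, and the nodes $v_{u,w}$ are pairwise non-adjacent. So $G(X_{j+1})$ is $(j+1)$-colorable.

Consider any coloring of $G(X_{j+1})$. By induction, some node $u$ of the first copy has at least $j$ colors on $\sigma(u)$. Also, for some node $w$ of $X^u$, the terms of $\sigma(w)$ that belong to $X^u$ have at least $j$ colors. If $\sigma(w)$ has more than $j$ colors, we are done. Otherwise, these two parts of $\sigma(w)$ have the same $j$ colors. Then $v_{u,w}$ has a color that does not appear on $\sigma(u)$, so its stack has $j+1$ colors.
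\end{proof}

\section{Gadgets}\label{sec:gadgets}

In this section, the number $k\geq3$ of colors is fixed, and constants may depend on it. A \emph{gadget} is a stack tree $T$ with a non-empty base. It \emph{accepts} an assignment of colors to its base if this assignment extends to a $k$-coloring of $G(T)$.

Suppose that several gadgets are attached at vertices of a stack tree $T$. There is no edge between the nodes of two different gadgets. So a $k$-coloring of $G(T)$ extends to the new graph if and only if each gadget accepts the colors on its own base. We use this throughout.

\begin{lemma}\label{lem:A}
For all $j\in\{1,\dots,k-1\}$ and $h\geq1$, there is a gadget $A_{j,h}$, with a base of length $h$, that accepts exactly the assignments using at most $j$ colors. Its number of nodes does not depend on $h$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. The gadget $A_{k-1,h}$ has a single node, which pops the whole base.

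Let $2\leq j\leq k-1$, and suppose that $A_{j,h'}$ has been built for all $h'$. Start from a root whose stack $B$ has length $h$, and attach $X_j$ at the root. Give each node $w$ of $X_j$ a new child $w'$, which pops all the terms of $\sigma(w)$ that are not in $B$. Call this stack tree $Y$. Finally, attach $A_{j,|\sigma(y)|}$ at every node $y$ of $Y$, and let $A_{j-1,h}$ be the result. Its number of nodes does not depend on $h$.

An assignment on $B$ is accepted if and only if it extends to a $k$-coloring of $G(Y)$ with at most $j$ colors on each stack of $Y$. Note that each of these stacks begins with $B$.

\emph{Case 1: $B$ has at least $j$ colors.} Suppose that such an extension exists. Then $B$ has exactly $j$ colors, and every node of $Y$ has one of them. By Lemma~\ref{lem:X}, for some node $w$ of $X_j$, all these colors appear on the terms of $\sigma(w)$ that are not in $B$. These terms are adjacent to $w'$, a contradiction.

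\emph{Case 2: $B$ has at most $j-1$ colors.} We may assume that they belong to $\{1,\dots,j-1\}$. Color the nodes of $X_j$ with $1,\dots,j$, and give color $j+1\leq k$ to every node $w'$. No node of $Y$ is adjacent to $B$, so this is a $k$-coloring. Each stack $\sigma(w)$ has its colors in $\{1,\dots,j\}$, and each stack $\sigma(w')=Bw'$ has its colors in $\{1,\dots,j-1,j+1\}$. So the assignment is accepted.
\end{proof}

In particular, $A_{1,2}$ forces two consecutive terms of a stack to have the same color.

\begin{lemma}\label{lem:U}
For every $h\geq2$, there is a gadget $U_h$, with base $b_1\dots b_h$, that accepts exactly the assignments in which the color of $b_1$ appears on none of $b_2,\dots,b_h$. Its number of nodes does not depend on $h$.
\end{lemma}

\begin{proof}
Give the root a child $y$ that pops $b_2,\dots,b_h$, so that $\sigma(y)=b_1y$. Attach $A_{1,2}$ at $y$. This forces $y$ to have the color of $b_1$, and imposes nothing else.
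\end{proof}

In particular, $U_2$ forces two consecutive terms of a stack to have different colors. The gadgets $U_h$ also let us pass from $k-1$ colors to $k$ colors.

\begin{lemma}\label{lem:lift}
Given a closed stack tree $T$ with $n\geq1$ nodes, one can build in polynomial time a closed stack tree $T'$ with $O(n)$ nodes such that $G(T')$ is $k$-colorable if and only if $G(T)$ is $(k-1)$-colorable.
\end{lemma}

\begin{proof}
Start from a closed stack tree with a single node $f$, and attach $T$ at $f$. Then attach $U_{|\sigma(u)|}$ at each node $u$ of $T$, where $\sigma(u)$ is the new stack of $u$, which begins with $f$. These gadgets all accept if and only if no node of $T$ has the color of $f$.
\end{proof}

\section{Hardness of coloring}\label{sec:hard}

In this section, we fix $k\in\{3,4\}$ and a formula $\varphi$, and we build a closed stack tree $T_\varphi$ whose graph is $k$-colorable exactly when $\varphi$ is satisfiable. As in many reductions for list coloring, a clause is checked by a path whose vertices have at most two available colors.

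\subsection*{The spine}

We begin with a path that starts at the root and whose nodes pop nothing. If $k=4$, its first node is called $f$. There is no node $f$ when $k=3$. The other nodes of the path, $12\nu+6$ in number, form the \emph{spine}. We order them starting from the root.

The spine is cut into \emph{cells} of two consecutive nodes. The cells are grouped into consecutive triples
\[
D_0,\ B_1,\ D_1,\ B_2,\ \dots,\ B_\nu,\ D_\nu .
\]
The triples $D_i$ are the \emph{dividers}. The cells of $B_i$ are $P_i$, $Q_i$, $R_i$, in this order. The literal $x_i$ \emph{owns} the cells $P_i$ and $Q_i$, and the literal $\neg x_i$ owns the cells $Q_i$ and $R_i$.

We add the following.
\begin{enumerate}[label=(\alph*)]
\item At the second node of each cell, attach $A_{1,2}$.
\item At the first node of the second and of the third cell of each divider, attach $U_2$.
\item At the last node of the spine, attach $A_{2,12\nu+6}$. If $k=4$, also attach $U_{12\nu+7}$ there.
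\item For each $i\in\{1,\dots,\nu\}$, give the first node of $R_i$ a new child $y_i$ that pops two terms, and attach $A_{2,3}$ at $y_i$.
\end{enumerate}
In (d), the node $y_i$ pops the second node of $Q_i$ and the first node of $R_i$. So the base of $A_{2,3}$ consists of the second node of $P_i$, the first node of $Q_i$, and $y_i$.

A coloring of the path is \emph{standard} if:
\begin{itemize}[noitemsep]
\item the spine uses only the colors $1$ and $2$, and $f$ has color $4$ when $k=4$;
\item the two nodes of each cell have the same color;
\item consecutive cells of a divider have different colors.
\end{itemize}
In a standard coloring, a literal is \emph{active} if the two cells that it owns have different colors.

\begin{lemma}\label{lem:spine}
A $k$-coloring of the path extends to the nodes added in (a)--(d) if and only if, up to renaming the colors, it is standard and no variable has both of its literals active.
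\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:A} and~\ref{lem:U}, the gadgets in (a)--(c) all accept if and only if the coloring is standard up to renaming. So consider a standard coloring and an index $i$.

Suppose that $x_i$ and $\neg x_i$ are both active. Then $y_i$ has neighbors of colors $1$ and $2$, so it needs a further color. Since $P_i$ and $Q_i$ also have the colors $1$ and $2$, the base of $A_{2,3}$ has three colors, and this gadget does not accept.

If $x_i$ is not active, give color $3$ to $y_i$. If $x_i$ is active and $\neg x_i$ is not, then the two nodes popped by $y_i$ have the same color, and we give $y_i$ the other color of $\{1,2\}$. In both cases, the base of $A_{2,3}$ has two colors.
\end{proof}

\subsection*{The readers}

Let $C$ be a clause. Its literals own three pairs of consecutive cells, which lie in three different triples $B_i$. We call these six cells \emph{selected}. The part of the spine strictly between two successive pairs is a \emph{gap}. There are two gaps. Each consists of whole cells and contains a divider.

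We cut the spine into intervals, called \emph{pieces}, as follows.
\begin{itemize}[noitemsep]
\item The nodes that come after all the selected cells form one piece. So do the nodes that come before all the selected cells.
\item Each selected cell is a piece.
\item If $k=3$, each node of a gap is a piece on its own.
\item If $k=4$, each gap is cut into two pieces. To do so, choose a divider in the gap and cut between the two nodes of its middle cell.
\end{itemize}
Number the pieces $I_0,\dots,I_t$ from the end of the spine to its beginning. Thus $I_0$ contains $D_\nu$ and $I_t$ contains $D_0$.

Give the last node of the spine a new child $z_0$ that pops $I_0$. For $i=1,\dots,t$, give $z_{i-1}$ a new child $z_i$ that pops $z_{i-1}$ and $I_i$. If $k=4$, attach $U_{|\sigma(z_i)|}$ at every $z_i$ such that $I_i$ is not contained in a gap. The nodes $z_0,\dots,z_t$ and these gadgets form the \emph{reader} of $C$.

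\begin{lemma}\label{lem:reader}
A standard coloring extends to the reader of $C$ if and only if some literal of $C$ is active.
\end{lemma}

\begin{proof}
The nodes $z_0,\dots,z_t$ induce a path, and the neighbors of $z_i$ in the spine are the nodes of $I_i$. When $k=4$, the stack of $z_i$ consists of $f$, some nodes of the spine, and $z_i$. So a gadget attached at $z_i$ accepts if and only if $z_i$ does not have color $4$.

Extending the coloring therefore amounts to coloring the path $z_0\dots z_t$ from the following lists.
\begin{itemize}[noitemsep]
\item The nodes $z_0$ and $z_t$ have the list $\{3\}$, because $I_0$ and $I_t$ contain both colors $1$ and $2$.
\item If $I_i$ is a selected cell, or if $k=3$ and $I_i$ is a node of a gap, then $z_i$ has the list $\{3,a\}$, where $a$ is the color of $\{1,2\}$ that does not appear on $I_i$.
\item If $k=4$ and $I_i$ lies in a gap, then $I_i$ contains both colors $1$ and $2$, and $z_i$ has the list $\{3,4\}$.
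\end{itemize}

The nodes $z_1,\dots,z_{t-1}$ fall into consecutive pairs $(z_1,z_2),\dots,(z_{t-2},z_{t-1})$. There is one pair for each literal of $C$. In addition, there is one pair for each cell of a gap if $k=3$, and one pair for each gap if $k=4$. The two nodes of a pair have lists $\{3,a\}$ and $\{3,a'\}$, in this order, with $a,a'\neq3$. We have $a\neq a'$ exactly when the pair comes from an active literal.

Suppose that no literal of $C$ is active. The node $z_0$ has color $3$. If the node preceding a pair has color $3$, then the pair must be colored $(a,3)$. So $z_{t-1}$ has color $3$, and $z_t$ cannot be colored.

Suppose that some literal of $C$ is active. Color its pair $(a,a')$. Color each earlier pair $(a,3)$ and each later pair $(3,a')$, where $a$ and $a'$ refer to the lists of that pair. Give color $3$ to $z_0$ and $z_t$. Consecutive nodes then have different colors.
\end{proof}

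Let $T_\varphi$ consist of the initial path, the nodes added in (a)--(d), and the readers of all the clauses.

\begin{lemma}\label{lem:reduction}
The graph $G(T_\varphi)$ is $k$-colorable if and only if $\varphi$ is satisfiable. It can be built in polynomial time. It has $O(\nu m)$ vertices when $k=3$, and $O(\nu+m)$ vertices when $k=4$.
\end{lemma}

\begin{proof}
Consider a $k$-coloring of $G(T_\varphi)$. By Lemma~\ref{lem:spine}, we may assume that it is standard on the initial path, and no variable has both of its literals active. So some truth assignment makes all the active literals true. By Lemma~\ref{lem:reader}, this assignment satisfies $\varphi$.

Conversely, consider a satisfying assignment. Color the cells of each divider $1,2,1$, and give color $4$ to $f$ if $k=4$. Color $(P_i,Q_i,R_i)$ with $(1,2,2)$ if $x_i$ is true, and with $(1,1,2)$ if $x_i$ is false. This coloring is standard, and its active literals are exactly the true ones. By Lemmas~\ref{lem:spine} and~\ref{lem:reader}, it extends to the nodes of (a)--(d) and to each reader. There is no edge between two of these parts, so the extensions can be combined.

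Each gadget has a bounded number of nodes. The initial path and (a)--(d) therefore have $O(\nu)$ nodes in total. A reader has $O(\nu)$ nodes when $k=3$. When $k=4$, it has twelve nodes $z_i$ and eight gadgets. The construction clearly takes polynomial time.
\end{proof}

This brings us to our main result.

\begin{theorem}\label{thm:hard}
For every $k\geq3$, \textsc{$k$-Coloring} is NP-complete in Burling graphs. Under ETH, it cannot be solved in $n$-vertex Burling graphs in time $2^{o(\sqrt n)}$ if $k=3$, nor in time $2^{o(n)}$ if $k\geq4$.
\end{theorem}

\begin{proof}
The problem is in NP. For $k\in\{3,4\}$, we reduce from satisfiability by Lemma~\ref{lem:reduction}. For $k>4$, we take the stack tree built for four colors and apply Lemma~\ref{lem:lift} successively for $5,\dots,k$ colors. This multiplies the number of nodes by at most a constant. In all cases, the resulting graph is a Burling graph by Lemma~\ref{lem:burling}.

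It has $O((\nu+m)^2)$ vertices if $k=3$, and $O(\nu+m)$ vertices if $k\geq4$. So an algorithm with the stated running time would decide satisfiability in time $2^{o(\nu+m)}$.
\end{proof}

\section{An algorithm for three colors}\label{sec:algo}

In this section, we show that the square root in Theorem~\ref{thm:hard} cannot be avoided. We first find a balanced separator made of two neighborhoods. Cutsets contained in a single neighborhood were used to study Burling graphs in~\cite{CELO,PT2}.

\begin{lemma}\label{lem:sep}
Every Burling graph $G$ on $n\geq1$ vertices has vertices $x$ and $y$, possibly equal, such that each component of $G-(N[x]\cup N[y])$ has at most $n/2$ vertices.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:PT}, $G$ is the graph of a Burling set $(V,\prec,\adj)$. For $v\in V$, let $D(v)=\{w:w\prec v\}$. We first observe the following.
\[
\text{If $w\in D(v)$ is adjacent to $u\notin D(v)$, then $u\in N[v]$.}\tag{$*$}
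\]
Indeed, $w\adj u$ would give $u\prec v$ by (A3). So $u\adj w$, and then $u\adj v$ by (A4).

If some vertex $v$ satisfies $|D(v)|>n/2$, let $x$ be a $\prec$-minimal such vertex, and let $W=D(x)$. Otherwise, let $x$ be any vertex, and let $W=V$. Let $M$ be the set of $\prec$-maximal elements of $W$. In both cases, $|D(c)|\leq n/2$ for all $c\in M$. By (A1), the sets $W_c=\{c\}\cup D(c)$ with $c\in M$ form a partition of $W$.

Suppose that $u\adj w$, where $u\in W_c$, $w\in W_d$ and $c\neq d$. If $u\prec c$, then (A3) gives $w\prec c$, which is false. So $u=c$. If $w\neq d$, then (A4) gives $c\adj d$, because $c$ and $d$ are incomparable. Hence, whenever an edge joins two different parts $W_c$ and $W_d$, the vertices $c$ and $d$ are adjacent.

By (A2), for each $c\in M$ there is at most one $d\in M$ with $c\adj d$. A cycle of $G[M]$ would therefore be a directed cycle of $\adj$. So $G[M]$ is a forest. Give each $c\in M$ the weight $|W_c|$. As in any weighted forest, there is a vertex $y\in M$ such that each component of $G[M]-y$ has weight at most $|W|/2\leq n/2$.

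Let $K$ be the vertex set of a component of $G-(N[x]\cup N[y])$. By $(*)$, the set $K$ is either disjoint from $W$ or contained in $W$. In the first case, $|K|<n/2$. In the second case, $(*)$ shows that $K$ is either contained in $D(y)$ or disjoint from $W_y$. If $K\subseteq D(y)$, then $|K|\leq n/2$. Otherwise, all the vertices $c$ such that $W_c$ meets $K$ lie in one component of $G[M]-y$, and again $|K|\leq n/2$.
\end{proof}

We combine this lemma with the branching rule that Bonnet and Rz\k{a}\.zewski~\cite{BR} used for string graphs.

\begin{theorem}\label{thm:algo}
\textsc{$3$-Coloring} can be solved in $n$-vertex Burling graphs in time $2^{O(\sqrt{n\log n})}$. This holds even if each vertex $v$ must receive a color from a prescribed list $L(v)\subseteq\{1,2,3\}$.
\end{theorem}

\begin{proof}
We may assume that $n\geq2$. Let $\Delta=\sqrt{n\log n}$. We apply the first of the following rules that is applicable, for as long as there is one.
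\begin{enumerate}[label=(\roman*),noitemsep]
\item If some list is empty, reject the current instance.
\item If $L(v)=\{a\}$, remove $a$ from the lists of the neighbors of $v$, and delete $v$.
\item If some vertex $v$ has degree at least $\Delta$, choose $a\in L(v)$ that belongs to the lists of at least $\Delta/3$ neighbors of $v$. Branch into two instances. In the first, remove $a$ from $L(v)$. In the second, give $v$ the color $a$ and proceed as in (ii).
\end{enumerate}
The color $a$ in (iii) exists because all lists then have at least two of the three colors, so $L(v)$ meets the list of every neighbor of $v$.

The sum of the sizes of the lists is initially at most $3n$, and it never increases. It drops by one in the first branch of (iii), and by at least $\Delta/3$ in the second. So any sequence of branchings has length at most $3n$ and takes the second branch at most $9n/\Delta$ times. The rules therefore produce at most
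\[
(3n+1)^{9n/\Delta}=2^{O(\sqrt{n\log n})}
\]
instances, and the original one has a solution if and only if one of them does.

Each non-empty instance that is not rejected is a Burling graph of maximum degree less than $\Delta$. By trying all pairs of vertices, we find $x$ and $y$ as in Lemma~\ref{lem:sep}. We enumerate the colorings of $N[x]\cup N[y]$ that respect the lists; there are at most $3^{2\Delta+2}$ of them. For each one, we update the lists of the other vertices and solve the remaining components recursively. There are at most $n$ components, each with at most $n/2$ vertices.

Let $t(n)$ be the largest running time on graphs with at most $n$ vertices. For some constant $c$, we have obtained
\[
t(n)\leq 2^{c\sqrt{n\log n}}\,t(\lfloor n/2\rfloor).
\]
Since $\sum_{i\geq0}\sqrt{2^{-i}n\log n}=O(\sqrt{n\log n})$, the result follows.
\end{proof}

\section{Classes that are not $\chi$-bounded}\label{sec:classes}

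In this section, we transfer Theorem~\ref{thm:hard} to other classes. We use the following form of the main results of~\cite{ABD}, where the definition of asymptotic dimension can also be found.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{ABD}}]\label{thm:control}
Let $\mathcal C$ be a hereditary class that consists of string graphs or has finite asymptotic dimension. For every Burling graph $H$, the graphs of $\mathcal C$ with no induced subgraph isomorphic to $H$ form a $\chi$-bounded class.
\end{theorem}

\begin{theorem}
Let $\mathcal C$ be a hereditary class that consists of string graphs or has finite asymptotic dimension, and suppose that $\mathcal C$ is not $\chi$-bounded. Then \textsc{$k$-Coloring} is NP-complete in $\mathcal C$ for every $k\geq3$, and the lower bounds of Theorem~\ref{thm:hard} hold in $\mathcal C$.
\end{theorem}

\begin{proof}
If some Burling graph $H$ were not in $\mathcal C$, then no graph of $\mathcal C$ would contain $H$ as an induced subgraph, and $\mathcal C$ would be $\chi$-bounded by Theorem~\ref{thm:control}. So $\mathcal C$ contains all Burling graphs, and Theorem~\ref{thm:hard} applies.
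\end{proof}

\end{document}
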